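\documentclass[11pt]{amsart}
\usepackage{amsmath, amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\zz}{\mathbb{Z}}
\newcommand{\ff}{\mathbb{F}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\OO}{\mathbb{O}}
\newcommand{\XX}{\mathbb{X}}
\newcommand{\xx}{\mathbf{x}}
\newcommand{\yy}{\mathbf{y}}
\newcommand{\uu}{\mathbf{u}}
\newcommand{\kh}{\widetilde{Kh}}
\newcommand{\hfk}{\widehat{HFK}}
\newcommand{\sig}{\operatorname{sig}}

\begin{document}

\title{A short proof that quasi-alternating links are homologically thin}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Manolescu and Ozsv\'ath proved that the reduced Khovanov homology and the knot Floer homology of a quasi-alternating link lie on one diagonal, which is specified by the signature. We give a shorter proof. Its main step is a direct construction of the graded unoriented skein triangle in knot Floer homology. The construction counts only rectangles in a grid, and exactness follows from a short exact sequence of complexes and one cancellation.
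\end{abstract}

\maketitle

\section{Introduction}

This paper concerns two bigraded invariants of an oriented link $L\subset S^3$ with $l$ components. The first is \emph{reduced Khovanov homology} $\kh^{i,j}(L)$, which categorifies the Jones polynomial \cite{K,K2}. We take it with integer coefficients, so it depends on a marked component, and we let $j$ be half of the usual quantum grading. The second is \emph{knot Floer homology} $\hfk_i(L,j)$, which categorifies the Alexander polynomial \cite{OSknots,R1}. We take it over $\ff=\zz/2\zz$, with Maslov grading $i\in\zz+\frac{l-1}{2}$ and Alexander grading $j\in\zz$.

In both theories put $\delta=j-i$. A link is \emph{$\sigma$-thin} for the theory if its homology is a free module concentrated in $\delta=-\sigma(L)/2$. Here $\sigma$ is the signature, normalized to be $-2$ on the right-handed trefoil. The bigraded homology of such a link can be read off from its signature and the corresponding polynomial.

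Lee \cite{L} established thinness of alternating links in Khovanov homology. In knot Floer homology it was proved by Rasmussen \cite{R0} for two-bridge knots and by Ozsv\'ath and Szab\'o \cite{OSalt} for alternating ones.

To describe a wider class, let $c_0$ be a crossing in a diagram $D$ of $L$, turned so that the overpass is vertical. The resolution $D_0$ joins the west end to the south end and the north end to the east end. The resolution $D_1$ joins west to north and south to east. Thus $D_0$ is the oriented resolution when $c_0$ is positive. Write $L_0,L_1$ for the resulting links. The \emph{quasi-alternating} links \cite{OScovers} form the smallest class that contains the unknot, and that contains $L$ whenever it contains $L_0$ and $L_1$ for some $D$ and $c_0$ with
$$\det(L)=\det(L_0)+\det(L_1).$$
We reprove the two theorems of Manolescu and Ozsv\'ath \cite{MO}.

\begin{theorem}\label{khovanov}
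For any orientation and any marked component, a quasi-alternating link is $\sigma$-thin for reduced Khovanov homology over $\zz$.
\end{theorem}

\begin{theorem}\label{floer}
For any orientation, a quasi-alternating link is $\sigma$-thin for knot Floer homology over $\ff$.
\end{theorem}

Both follow by induction from an exact triangle relating $L$, $L_0$ and $L_1$. In Khovanov homology the triangle is built into the definition, so nearly all the work lies on the Floer side. There, \cite{MO} starts from Manolescu's ungraded triangle \cite{M}, which is proved by counting holomorphic polygons. It then finds the degrees of the maps using periodic domains, an index formula and Kauffman states.

Wong \cite{W} gave a proof with grid diagrams, which also works over $\zz$. He constructs three chain maps and two levels of homotopies from triangles, quadrilaterals, pentagons, hexagons and heptagons, and applies the triangle detection lemma. Ozsv\'ath, Stipsicz and Szab\'o give a different grid construction in \cite[Chapter 10]{OSS}, which we do not compare with ours step by step. There are also approaches through tangle invariants \cite{Z,VW}.

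The proof below assumes no skein triangle and no detection lemma, and its only polygons are rectangles. Halving the row and the column through a crossing of a grid diagram gives grids for both resolutions. We write down an extension of their two complexes. One component of its differential is invertible, and cancelling it leaves exactly two copies of the original grid complex. The chain-level identities needed for this come from the standard proof that $\partial^2=0$ and one computation in a $2\times2$ block.

Several ideas are borrowed. Splitting the generators according to whether they contain a given lattice point is a device from \cite{MOST}. Ozsv\'ath and Szab\'o \cite{OScube,OSskein} apply it to the two diagonal markings of a $2\times2$ block, and in \cite{OSskein} they derive the \emph{oriented} skein sequence from a square of complexes with a diagonal map. That square is the closest model for ours. What we add is a square with an invertible diagonal, and the identification of what remains after cancelling it. The use of the writhe to remove orientations from the grading, including Lemma~\ref{writhe}, follows \cite{OSS,OSS2}. The proof of Theorem~\ref{khovanov} is that of \cite{L,MO} with less bookkeeping.

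Throughout, for an oriented diagram $D$ with writhe $w(D)$ we use
$$\Delta=4\delta-w(D),\qquad s(D)=-2\sigma(L)-w(D).$$
We write $\kh_k(D)$ and $\hfk_k(D)$ for the parts with $\Delta=k$. So $L$ is $\sigma$-thin exactly when its homology is free and concentrated in $\Delta=s(D)$. We will see that neither $\Delta$ nor $s$ depends on the orientation. As a result, positive and negative crossings need no separate treatment.

Section~\ref{sec:kh} compares the values of $s$ on $D,D_0,D_1$ and proves Theorem~\ref{khovanov}. Section~\ref{sec:floer} constructs the Floer triangle and proves Theorem~\ref{floer}.

\section{The skein triangle in Khovanov homology}\label{sec:kh}

\subsection{Goeritz forms}
Give the regions of a connected oriented diagram $D$ a checkerboard coloring. At a crossing $c$, exactly one resolution merges the two white quadrants. Put $\eta(c)=1$ if this is the $1$-resolution, and $\eta(c)=-1$ otherwise. Say that $c$ has type I if this is the oriented resolution, and type II otherwise.

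Assign a variable to each white region, and set any one of these variables to zero. The Goeritz matrix $G$ is the matrix of the quadratic form
$$\sum_c\eta(c)\,(x_c-x'_c)^2,$$
where $x_c,x'_c$ are the variables of the white quadrants at $c$. By Gordon and Litherland \cite{GL},
$$\det(L)=|\det G|,\qquad \sigma(L)=\sig(G)-\sum_{c\text{ of type II}}\eta(c).$$
The sign of a crossing is $-\eta(c)$ in type I and $\eta(c)$ in type II. Therefore
\begin{equation}\label{eq:s}
s(D)=\sum_c\eta(c)-2\sig(G),
\end{equation}
and this does not involve the orientation.

\subsection{Signatures of the two resolutions}
The following is the signature lemma of \cite{MO}, in unoriented form.

\begin{lemma}\label{signatures}
If $\det(L_0)$ and $\det(L_1)$ are nonzero and have sum $\det(L)$, then
$$s(D_0)=s(D)-1,\qquad s(D_1)=s(D)+1.$$
\end{lemma}

\begin{proof}
Split links have determinant zero, so all three diagrams are connected. Choose the coloring with $\eta(c_0)=1$. The two white regions at $c_0$ are distinct, since otherwise $D_1$ would be disconnected. Set the variable of one of them to zero, and list the other first.

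Passing to $D_0$ deletes the term of $c_0$ from the form, and passing to $D_1$ sets the first variable to zero. Hence the Goeritz matrices of $D$, $D_0$ and $D_1$ have the form
$$G=\begin{pmatrix}a+1&v\\ v^T&G_1\end{pmatrix},\qquad
G_0=\begin{pmatrix}a&v\\ v^T&G_1\end{pmatrix},\qquad G_1.$$
Thus $\det G=\det G_0+\det G_1$. By hypothesis the same equation holds for the absolute values, so the three determinants have the same sign. Over $\mathbb{R}$, the matrix $G$ is congruent to $G_1\oplus(\det G/\det G_1)$, and likewise for $G_0$. It follows that $\sig(G)=\sig(G_0)=\sig(G_1)+1$. Now apply \eqref{eq:s}.
\end{proof}

\subsection{The graded triangle}
Mark a point of $D$ away from the crossings. A generator of the reduced Khovanov complex is a complete resolution of $D$ with a sign on each unmarked circle. Let $p$ be the sum of these signs, and let $r_0,r_1$ be the numbers of $0$- and $1$-resolutions. If $D$ has $n_+$ positive and $n_-$ negative crossings, the gradings are
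$$i=r_1-n_-,\qquad 2j=p+r_1+n_+-2n_-.$$
Hence $\Delta=2p+r_0-r_1$, and the differential lowers $\Delta$ by $4$.

The generators with the $1$-resolution at $c_0$ span a subcomplex. It is the complex of $D_1$, and the quotient is the complex of $D_0$. This gives Khovanov's exact sequence
\begin{equation}\label{eq:kh}
\kh_{k+3}(D_0)\to\kh_{k+1}(D_1)\to\kh_k(D)\to\kh_{k-1}(D_0)\to\kh_{k-3}(D_1).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{khovanov}]
We show inductively that a quasi-alternating link has nonzero determinant and is $\sigma$-thin for all orientations and marked components. This holds for the unknot. Suppose that it holds for $L_0$ and $L_1$, and that $\det(L)=\det(L_0)+\det(L_1)$. Then $\det(L)\ne0$.

By Lemma~\ref{signatures}, the groups $\kh_{k+1}(D_1)$ and $\kh_{k-1}(D_0)$ vanish unless $k=s(D)$. By \eqref{eq:kh}, so does $\kh_k(D)$. For $k=s(D)$ the two outer terms of \eqref{eq:kh} vanish. Then $\kh_k(D)$ is an extension of one free abelian group by another, so it is free.
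\end{proof}

\section{The skein triangle in knot Floer homology}\label{sec:floer}

All complexes in this section are over $\ff$.

\subsection{Grid diagrams and rectangles}
A grid diagram $\GG$ is an $n\times n$ array of squares with a set $P$ of \emph{markings}. These lie at centers of squares, two in every row and two in every column. Joining the markings in each row and each column, with vertical segments on top, gives a diagram $D$ of a link $L$. An orientation of $L$ splits $P$ as $\OO\sqcup\XX$, with vertical segments running from $\XX$ to $\OO$ and horizontal ones from $\OO$ to $\XX$.

Glue opposite sides of the array to form a torus. A \emph{state} is a set of $n$ lattice points, one on each horizontal and each vertical grid circle. Suppose that two states $\xx,\yy$ differ in exactly two points. A \emph{rectangle from $\xx$ to $\yy$} is an embedded rectangle whose southwest and northeast corners form $\xx\setminus\yy$ and whose other corners form $\yy\setminus\xx$. It is \emph{empty} if its interior misses $\xx$. The complex $C(\GG)$ has the states as a basis, and its differential counts empty rectangles containing no marking.

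For points in the plane, write $p<p'$ if both coordinates of $p$ are strictly smaller than those of $p'$. Call $p$ and $p'$ \emph{comparable} if $p<p'$ or $p'<p$. For a formal sum of points $Z=\sum z_p\,p$, define the quadratic form
$$J(Z)=\sum_{p<p'}z_pz_{p'}.$$
Draw states in the planar array, using its left and bottom edges rather than its right and top edges. Put $M_\OO(\xx)=J(\xx-\OO)+1$ and $M_\XX(\xx)=J(\xx-\XX)+1$. We use three basic facts from \cite{MOS,MOST}.

\begin{enumerate}
\item[(a)] The homology of $C(\GG)$ is $\hfk(L)\otimes V^{\otimes(n-l)}$, where $V$ is two-dimensional and lies in $\delta=0$. The grading of a state is
$$\delta(\xx)=-\tfrac12\bigl(M_\OO(\xx)+M_\XX(\xx)+n-1\bigr).$$
(This is $j-i$ for $j=\frac12(M_\OO-M_\XX-n+l)$ and $i=M_\OO+\frac{l-1}2$. The shift in $i$ is the one in \cite[Theorem 1.1]{OSlinks}.)

\item[(b)] If an empty rectangle from $\xx$ to $\yy$ contains $m$ markings, then $\delta(\yy)-\delta(\xx)=1-m$.

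\item[(c)] Let a two-chain be the sum of an empty rectangle from $\xx$ to some state and an empty rectangle from that state to $\yy$. If $\xx\neq\yy$, it has exactly two such decompositions. If $\xx=\yy$, it is a full row or column.
\end{enumerate}
Fact (c) is the usual proof that $\partial^2=0$. It makes no reference to the markings.

\subsection{The ungraded triangle}
Fix any link diagram $D$ and a crossing $c_0$. After a planar isotopy, $D$ comes from a grid $\GG$ in which $c_0$ lies in a square $B$ whose four neighbors are all marked. To arrange this, make $D$ rectilinear with vertical overpasses, and give each of the four strands leaving $c_0$ a right-angled turn at the same very small distance from $c_0$. Call the four neighboring markings $p_N,p_E,p_S,p_W$.

Cut the row and the column of $B$ in half lengthwise, obtaining an array of size $n+1$. Choose coordinates in which its squares have side one and the center of $B$ is the origin $o$. The square $B$ has become four squares, numbered $1,2,3,4$ by quadrant. Place the four neighboring markings as in Figure~\ref{fig:block}, and keep all the other markings.

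We call these $2n$ markings \emph{old}. Every row and every column contains an old marking. Adding markings in squares $2$ and $4$ gives a grid $\GG_0$ for $D_0$. Adding them in squares $1$ and $3$ gives a grid $\GG_1$ for $D_1$.

\begin{figure}[ht]
\renewcommand{\arraystretch}{1.6}
$$
\begin{array}{|c|c|c|}\hline
 & p_N & \\ \hline
p_W & B & p_E\\ \hline
 & p_S & \\ \hline
\end{array}
\qquad\longrightarrow\qquad
\begin{array}{|c|c|c|c|}\hline
 & & p_N & \\ \hline
p_W & 2 & 1 & \\ \hline
 & 3 & 4 & p_E\\ \hline
 & p_S & & \\ \hline
\end{array}
$$
\caption{Halving the row and column through the crossing. The squares $1,2,3,4$ meet at $o$.}
\label{fig:block}
\end{figure}

The grids $\GG_0$ and $\GG_1$ have the same states. Let $I$ be the span of the states containing $o$, and $N$ the span of the others. For $T\subset\{1,2,3,4\}$, let $R_T$ be the endomorphism of $I\oplus N$ counting the empty rectangles that contain no old marking and whose set of numbered squares is exactly $T$. Write $R=R_\emptyset$. The differentials of $C(\GG_0)$ and $C(\GG_1)$ are
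$$\partial_0=R+R_1+R_3,\qquad \partial_1=R+R_2+R_4.$$

The position of $o$ relative to a rectangle shows the following.
\begin{itemize}
\item $R$ preserves both $I$ and $N$.
\item $R_1$ and $R_3$ send $I$ to $N$ and vanish on $N$, since $o$ is a southwest or northeast corner.
\item $R_2$ and $R_4$ send $N$ to $I$ and vanish on $I$, since $o$ is one of the other two corners.
\item For adjacent squares $j$ and $k$, the map $R_{jk}$ preserves $N$ and vanishes on $I$, since $o$ lies in the interior of an edge.
\end{itemize}

Now apply (c), sorting the two-chains by their multiplicities in the numbered squares. Full rows and columns do not occur, because they contain old markings. For adjacent $j$ and $k$ we get
\begin{equation}\label{eq:rel}
R^2=0,\qquad RR_k=R_kR,\qquad RR_{jk}+R_{jk}R=R_jR_k+R_kR_j.
\end{equation}
Restricting the last identity to $I$ gives
\begin{equation}\label{eq:zero}
R_jR_k=0\qquad\text{for } j\in\{2,4\},\ k\in\{1,3\}.
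\end{equation}
Hence $h=R_{14}+R_{23}$ satisfies
\begin{equation}\label{eq:h}
Rh+hR=R_1R_4+R_3R_2.
\end{equation}

Let $N'$ be a second copy of $N$. Define $E=N'\oplus I\oplus I\oplus N$, with
$$d(u,y,y',v)=\bigl(Ru,\ Ry+R_4u,\ Ry'+R_2u,\ Rv+R_1y+R_3y'+(1+h)u\bigr).$$
By \eqref{eq:rel} and \eqref{eq:h}, $d^2=0$. The formula for $d$ shows that
\begin{equation}\label{eq:ses}
0\longrightarrow C(\GG_0)\overset{\iota}{\longrightarrow}E\overset{\pi}{\longrightarrow}C(\GG_1)\longrightarrow0
\end{equation}
is a short exact sequence of complexes, where
$$\iota(y,v)=(0,y,y,v),\qquad \pi(u,y,y',v)=(y+y',u).$$

It remains to identify $E$. Define $\Theta\colon I\to I$ as follows. On a state containing both $(1,1)$ and $(-1,-1)$, it replaces these points by $(1,-1)$ and $(-1,1)$. It sends every other state to zero.

\begin{lemma}\label{local}
The map $1+h$ is invertible. For $j\in\{2,4\}$ and $k\in\{1,3\}$, on $I$ we have
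$$R_j(1+h)^{-1}R_k=\begin{cases}\Theta&\text{if }(j,k)=(4,1)\text{ or }(2,3),\\0&\text{otherwise.}\end{cases}$$
\end{lemma}

\begin{proof}
The markings $p_N,p_E,p_S,p_W$ force the rectangles to have the following shapes, with $t\geq1$ and coordinates taken modulo $n+1$:
\begin{align*}
R_1&:[0,t]\times[0,1], & R_2&:[-1,0]\times[0,t], & R_{23}&:[-1,0]\times[-1,t],\\
R_3&:[-t,0]\times[-1,0], & R_4&:[0,1]\times[-t,0], & R_{14}&:[0,1]\times[-t,1].
\end{align*}
So $R_{23}$ removes the point $(-1,-1)$ from a state, $R_{14}$ removes $(1,1)$, and neither creates either point. Therefore $h^3=0$, and $(1+h)^{-1}=1+h+h^2$.

A half-turn preserves the list of shapes, so it suffices to treat $k=1$. Let $\xx$ be a state in $I$. A term of $R_1\xx$ contains $(0,1)$ and some point $(t,0)$. It therefore misses $(1,1)$, and $R_{14}$ kills it. The map $R_{23}$ can act on it only through the rectangle $[-1,0]\times[-1,1]$. The result contains
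$$(-1,1),\qquad(0,-1),\qquad(t,0).$$
Because it contains $(-1,1)$, this state misses $(1,1)$, $(-1,-1)$ and $(-1,0)$. Thus both $h$ and $R_2$ kill it. Together with \eqref{eq:zero}, this gives
$$R_2(1+h)^{-1}R_1=0,\qquad R_4(1+h)^{-1}R_1=R_4R_{23}R_1.$$

Finally, $R_4$ acts on this state only if $t=1$, and then through square $4$. So the only possible sequence of rectangles in $R_4R_{23}R_1\xx$ is square $1$, then the union of squares $2$ and $3$, then square $4$. It occurs exactly when $\xx$ contains $(1,1)$ and $(-1,-1)$, and its outcome is $\Theta\xx$.
\end{proof}

\begin{proposition}\label{cancel}
The complex $E$ has an acyclic subcomplex $K$ with $E/K\cong C(\GG)\oplus C(\GG)$.
\end{proposition}

\begin{proof}
Put $K=N'+dN'$. Since $1+h$ is invertible, $d$ is injective on $N'$ and
$$E=N'\oplus dN'\oplus I\oplus I$$
as a vector space. Hence $K$ is acyclic, and $E/K$ is identified with $I\oplus I$. Modulo $K$ we have
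$$(0,0,0,v)\equiv\bigl(0,\ R_4(1+h)^{-1}v,\ R_2(1+h)^{-1}v,\ 0\bigr).$$
Take $v=R_1y+R_3y'$ and apply Lemma~\ref{local}. The differential on $E/K$ is then
$$(y,y')\longmapsto\bigl((R+\Theta)y,\ (R+\Theta)y'\bigr).$$

Deleting $o$ identifies the states in $I$ with the states of $\GG$. A rectangle counted by $R$ on $I$ has no edge on either circle through $o$. So these rectangles correspond exactly to the empty, unmarked rectangles of $\GG$ that miss $B$. The only unmarked rectangle of $\GG$ containing $B$ is $B$ itself, because the four neighbors of $B$ are marked. Its contribution to the differential is $\Theta$. Thus $(I,R+\Theta)=C(\GG)$.
\end{proof}

\subsection{The grading of a state}
Let $b$ be the number of northwest corners of a grid diagram. These are the markings at the left end of a horizontal segment and the top of a vertical one.

\begin{lemma}\label{writhe}
We have $J(\OO-\XX)=b-w(D)$. Consequently
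\begin{equation}\label{eq:Delta}
\Delta(\xx)=-J(2\xx-P)-b-2n-2.
\end{equation}
\end{lemma}

\begin{proof}
Let $\epsilon$ be $1$ on $\OO$ and $-1$ on $\XX$. In the sum $\sum_{p<p'}\epsilon(p)\epsilon(p')$, group $p$ by its vertical segment and $p'$ by its horizontal segment. Consider a vertical segment at abscissa $a$ and a horizontal one at height $c$. Their contribution is the sum of $\epsilon$ over the ends of the first lying below $c$, times the sum of $\epsilon$ over the ends of the second lying to the right of $a$.

The two ends of a segment have opposite signs. So the contribution vanishes unless the segments cross or form a northwest corner, and then it is $\epsilon(\text{bottom end})\,\epsilon(\text{right end})$. At a corner this equals $1$. At a crossing it equals $1$ exactly when the strands point up and right, or down and left, that is, when the crossing is negative. This proves the first formula.

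The second follows from (a) and the parallelogram law
$$2J(\xx-\OO)+2J(\xx-\XX)=J(2\xx-P)+J(\OO-\XX).\qedhere$$
\end{proof}

\subsection{The graded triangle}
Write $\Delta,\Delta_0,\Delta_1$ for the gradings \eqref{eq:Delta} in $\GG,\GG_0,\GG_1$. We regard $\Delta$ as a grading on $I$.

\begin{lemma}\label{shifts}
On $I$ we have $\Delta_0+1=\Delta=\Delta_1-1$. On $N$ we have $\Delta_0=\Delta_1+2$.
\end{lemma}

\begin{proof}
Pass from a state $\xx$ of $\GG$ to the state $\xx\cup\{o\}$ of $\GG_0$ or $\GG_1$. This adds three points to $2\xx-P$: the point $o$ with weight $2$, and two markings with weight $-1$. A previous point other than $p_N,p_E,p_S,p_W$ is comparable with all three or with none, so it contributes nothing new to $J$. The remaining changes can be read from Figure~\ref{fig:block}.
\begin{itemize}
\item Among the previous points, only $p_S$ and $p_N$ become comparable. This adds $1$.
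\item The point $o$ is comparable with $p_S$ and $p_N$, and not with $p_E$ or $p_W$. This adds $-4$.
\item Each new marking is comparable with exactly one of $p_N,p_E,p_S,p_W$. This adds $2$.
\item Pairs of new points add $0$ in $\GG_0$, and $-2-2+1=-3$ in $\GG_1$.
\end{itemize}
So $J$ changes by $-1$ in $\GG_0$ and by $-4$ in $\GG_1$. The number $b$ is unchanged in $\GG_0$. It grows by one in $\GG_1$, where square $3$ holds a northwest corner. In both cases $n$ grows by one. By \eqref{eq:Delta},
$$\Delta_0-\Delta=1-0-2=-1,\qquad \Delta_1-\Delta=4-1-2=1.$$

Now let $\uu$ be any state of the larger array. By \eqref{eq:Delta}, $\Delta_0(\uu)-\Delta_1(\uu)$ equals a constant plus $2(m_{24}-m_{13})$. Here $m_{jk}$ counts comparable pairs consisting of a point of $\uu$ and the center of square $j$ or $k$. A lattice point other than $o$ contributes equally to $m_{24}$ and $m_{13}$, while $o$ contributes $0$ and $2$ respectively. Hence $\Delta_0-\Delta_1$ is larger by $4$ on $N$ than on $I$, where it equals $-2$.
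\end{proof}

\begin{proposition}\label{triangle}
Let $c_0$ be any crossing of any diagram $D$, and let $l,l_0,l_1$ be the numbers of components of $L,L_0,L_1$. With $n$ the size of $\GG$, and for arbitrary orientations of the three links, there is a long exact sequence
\begin{multline*}
\cdots\to\hfk_{k-1}(D_0)\otimes V^{\otimes(n+1-l_0)}\to\hfk_k(D)\otimes V^{\otimes(n+1-l)}\\
\to\hfk_{k+1}(D_1)\otimes V^{\otimes(n+1-l_1)}\to\hfk_{k+3}(D_0)\otimes V^{\otimes(n+1-l_0)}\to\cdots.
\end{multline*}
\end{proposition}

\begin{proof}
Grade $E$ by $\Delta_1-1$ on $N'$, by $\Delta$ on both copies of $I$, and by $\Delta_0+1$ on $N$. We check that $d$ has degree $4$. The components $R,R_1,\dots,R_4$ are parts of $\partial_0$ or $\partial_1$, so they have degree $4$ by (b) and Lemma~\ref{shifts}. The identity $N'\to N$ has degree $4$ by the same lemma. A rectangle counted by $h$ contains exactly one marking of $\GG_1$, so it preserves $\Delta_1$ by (b). Thus $h\colon N'\to N$ also has degree $4$.

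It follows that $K$ is a graded subcomplex, and that the isomorphism in Proposition~\ref{cancel} preserves degrees. Both $\iota$ and $\pi$ have degree $1$. Take the long exact sequence of \eqref{eq:ses} and apply (a).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{floer}]
The unknot is $\sigma$-thin. Suppose that $L_0$ and $L_1$ are quasi-alternating and $\sigma$-thin, and that $\det(L)=\det(L_0)+\det(L_1)$. Their determinants are nonzero, so Lemma~\ref{signatures} applies. It shows that $\hfk_{k-1}(D_0)$ and $\hfk_{k+1}(D_1)$ both vanish for $k\ne s(D)$. By Proposition~\ref{triangle}, $\hfk_k(D)$ vanishes for these $k$ as well. Since $\ff$ is a field, freeness is automatic, and $L$ is $\sigma$-thin.
\end{proof}

\end{document}
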